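\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Ve}{\mathsf{V}}
\newcommand{\Knil}{K^{\mathrm{nil}}}
\newcommand{\Lat}{\mathrm{Lat}}
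\newcommand{\uLat}{\underline{\mathrm{Lat}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Equivariant algebraic $K$-theory of $G$-rings\\ in the modular case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the order of $G$ is invertible in a $G$-ring $R$, the fixed points of Merling's genuine algebraic $K$-theory $G$-spectrum of $R$ are the $K$-theory spectra of twisted group rings. Without that hypothesis this formula fails. We give a formula which holds for every finite group and every $G$-ring, and we deduce that the $G$-spectrum is invariant under equivariant derived equivalences. For fields and for Japanese Dedekind domains, with any action, we split the fixed points as a wedge of $K$-theory spectra of maximal orders and division rings. This covers wildly ramified Galois extensions. For regular rings of any dimension, we identify the fixed points with a homotopy $K$-theory spectrum in degrees at least $2$, and we show that the identification fails in degree $0$. The main tool is a formula for the fiber of $K\to KH$ in terms of $NK$ alone.
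\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite group $G$ which acts on a ring $R$ also acts on its algebraic $K$-theory. Merling \cite{Mer} refines this action to a genuine $G$-spectrum $\KK_G(R)$. For trivial actions, her construction recovers the higher equivariant $K$-groups of Fiedorowicz, Hauschild and May \cite{FHM}, and it underlies Schwede's global algebraic $K$-theory \cite{Sch}, \cite[Remark 4.1.45]{Len1}. Her main theorem \cite[Theorem 1.2]{Mer} identifies the fixed points of a discrete ring in two situations:
\[
\KK_G(R)^H\simeq \KK(R_H[H])\ \text{ if } |H|^{-1}\in R,
\]
where $R_H[H]$ is the twisted group ring, and $\KK_G(R)^G\simeq\KK(R^G)$ if $R^G\to R$ is $G$-Galois. It also shows that $\KK_G$ is invariant under equivariant Morita equivalence. Our purpose is to determine the fixed points outside these situations. The remaining cases include $\bZ$ with any nontrivial group, the modular representation theory of $G$, and wildly ramified rings of integers.

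The difficulty is that $\KK_G(R)^H$ is a group completion with respect to direct sums. In both situations above, every short exact sequence of representations splits. In general this is not so, and the group completion does not see the nonsplit sequences. Later work has largely dealt with this by changing the spectrum. The construction of Barwick, Glasman and Shah \cite{BGS}, applied to perfect complexes, imposes all exact sequences. Lenz \cite[\S5]{Len2} builds a different $G$-spectrum whose fixed points are always $\KK(R_H[H])$. The calculations of Chan and Vogeli \cite{CV} concern Galois extensions of finite fields. We keep the original spectrum and remove the hypotheses.

\begin{definition}
Let $R$ be a $G$-ring and $H\subseteq G$. An \emph{$H$-lattice} is a left $R_H[H]$-module which is finitely generated and projective over $R$. We write $\Lat_H(R)$ for the category of $H$-lattices, and $\uLat_H(R)$ for its quotient by the maps that factor through projective modules. We define the stable $\infty$-categories
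\[
\sD_H(R)=\Perf(R)^{hH},\qquad \St_H(R)=\sD_H(R)/\Perf(R_H[H]).
\]
For a module $M$ with local endomorphism ring, $D_M$ denotes the residue division ring of $\End(M)$.
\end{definition}

We write $\KK$ for connective $K$-theory, $\KK^\oplus$ for group completion with respect to direct sums, $K$ for nonconnective $K$-theory, and $KH$ for Weibel's homotopy $K$-theory. For an ordinary additive category, $KH$ is the filtered colimit of the homotopy $K$-theory of its endomorphism rings. We put $K_n^H(R)=\pi_n\KK_G(R)^H$. A ring is \emph{regular} if it is left Noetherian and every finitely generated left module has finite projective dimension. Our results are as follows.

\begin{theorem}\label{main}
Let $G$ be a finite group, $R$ a $G$-ring, and $H\subseteq G$.
\begin{enumerate}
\item There is a pullback square of genuine $G$-spectra with $H$-fixed points
\[\xymatrix{
\KK_G(R)^H\ar[r]\ar[d] & \KK(\sD_H(R))\ar[d]\\
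\KK^\oplus(\St_H(R))\ar[r] & \KK(\St_H(R)).
}\]
Both vertical maps have fiber $\KK(R_H[H])$.

\item If $S$ is another $G$-ring, a $G$-equivariant equivalence $\Perf(R)\simeq\Perf(S)$ induces an equivalence of genuine $G$-spectra $\KK_G(R)\simeq\KK_G(S)$.

\item In degrees $n\geq2$ there is a long exact sequence
\begin{multline*}
\cdots\to KH_{n+1}(\St_H(R))\to K_n^H(R)\\
\to K_n(\sD_H(R))\oplus KH_n(\uLat_H(R))\to KH_n(\St_H(R)).
\end{multline*}
If $R$ is regular, then $K_n^H(R)\to KH_n(\Lat_H(R))$ is bijective for $n\geq2$ and injective for $n=1$.

\item If $R$ is a field, or any left Artinian ring of finite global dimension, then
\[
\KK_G(R)^H\simeq\bigvee_M\KK(D_M),
\]
where $M$ runs over the indecomposable $H$-lattices.

\item If $R$ is a Japanese Dedekind domain with fraction field $E$, then
\[
\KK_G(R)^H\simeq\bigvee_V\KK(\sO_V)\ \vee\ \bigvee_{\fm}\bigvee_L\KK(D_L).
\]
Here $V$ runs over the finitely generated indecomposable $E_H[H]$-modules, $\sO_V$ is a maximal order in $D_V$, and $\fm$ runs over the maximal ideals of $R^H$. The $L$ are the indecomposable $\fm$-adic lattices specified in Theorem \ref{dedekind}.

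\item If $G$ acts faithfully on a Dedekind domain $R$, with any ramification, then
\[
\KK_G(R)^G\simeq\KK(R^G)\ \vee\ \bigvee_{\fm}\bigvee_L\KK(D_L).
\]
Here $\fm$ runs over the ramified maximal ideals of $R^G$, and $L$ over the indecomposable $G$-lattices over $\widehat R_\fm$ other than $\widehat R_\fm$.

\item Let $k$ be algebraically closed of characteristic $p$, and let $G=C_p\times C_p$ act trivially on $R=k[x,y]$. Then $K_0^G(R)\to KH_0(\Lat_G(R))$ is not surjective.
\end{enumerate}
\end{theorem}

All wedges are indexed by isomorphism classes. If $|H|^{-1}\in R$, then $\St_H(R)=0$, and (1) reduces to Merling's formula. Parts (2) and (6) extend her statements on Morita equivalence and, for Dedekind domains, on Galois extensions. Corollary \ref{isolated} gives exact sequences of the same kind as (5) and (6) in every dimension, when the ramification is isolated. The hypothesis in (5) holds for every Dedekind domain of characteristic zero, and for every one of finite type over a field. For example, we obtain
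\[
\KK_{C_p}(\bZ)^{C_p}\simeq\KK(\bZ)\vee\KK(\bZ[\zeta_p])\vee\KK(\bF_p).
\]
We also compute all the equivariant $K$-groups of a finite field in terms of indecomposable representations, with no condition on the order of the group.

We prove (1) and (2) in \S\ref{sec2}. The idea is to regard the stable category $\St_H(R)$ as a merely additive $\infty$-category, a device also used by Ramzi, Sosnilo and Winges \cite{RSW}. The result refines Buchweitz's comparison of stable categories with Verdier quotients \cite{Buc}. An antecedent of (2) in representation theory is Pan's theorem on derived equivalences of Cohen--Macaulay Auslander algebras \cite{Pan}.

The calculations depend on passing to $KH$, which ignores nilpotent endomorphisms and satisfies excision. This passage is the main work of the paper, and it is carried out in \S\ref{sec3}. Let $NK^\infty(\sC)$ be the reduced $K$-theory of $\sC[t^r: r\in\bQ_{\geq0}]$. The multiplicative group $U=\bQ_{>0}^\times$ acts on it by scaling exponents.

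\begin{theorem}\label{fiber intro}
Let $\sC$ be a small $\bZ$-linear stable $\infty$-category. Modulo every prime, there is a natural cofiber sequence
\[
NK^\infty(\sC)_{hU}\to K(\sC)\to KH(\sC).
\]
If $\sC\otimes\bQ=0$, it is a cofiber sequence integrally. If in addition $\sC$ has a bounded $t$-structure, then $K_n(\sC)\to KH_n(\sC)$ is bijective for $n\geq2$ and injective for $n=1$.
\end{theorem}

For a category with a bounded $t$-structure, Burklund and Levy \cite{BL} prove that $K_n(\sC)\cong K_n(\sC[t_1,\dots,t_m])$ for $n\geq m-1$. This range shrinks as $m$ grows, so it does not by itself control $KH$ in any degree. Efimov \cite{Efi} proves the theorem of the heart for $KH$. Our proof builds on an idea of Davis \cite{Dav}, who used the Farrell--Jones conjecture for free abelian groups to express iterated Nil groups through $NK$. It also uses the operations on $NK$ studied by Farrell, Stienstra and Weibel \cite{Far,Sti,Wei1}. We apply the theorem in \S\ref{sec4} to the acyclic complexes of lattices, which have a bounded $t$-structure by a lemma of Neeman \cite{Nee}.

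Parts (4)--(6) are proved in \S\ref{sec5}, and (7) in \S\ref{sec6}. For a field, (4) can also be deduced from Iyama's construction of quasi-hereditary endomorphism rings \cite{Iya} and known splittings for the $K$-theory of endomorphism rings, such as those in \cite{CX}. On $\pi_0$, the number ring case of (5) is close to Jacobinski's theory of genera \cite{Jac}.

We close with what is not proved here. Part (7) shows that (3) cannot be extended to degree $0$, but we do not know whether the injection in degree $1$ is always onto. Also, when $\dim R\geq2$ and the wild locus has positive dimension, we do not reduce $KH(\uLat_H(R))$ to the $K$-theory of division rings or maximal orders.

\section{The stable module category of a $G$-ring}\label{sec2}

\subsection{Preliminaries on additive categories}

The forgetful functor from small stable $\infty$-categories to small additive $\infty$-categories has a left adjoint $\Stab$, the stable envelope. The functor $\sA\to\Stab(\sA)$ is fully faithful. The objects of $\sA$ generate $\Stab(\sA)$ under finite limits and colimits, and the mapping spectra between them are connective (see \cite{ES}). If $\sA$ is an ordinary additive category, $\Stab(\sA)$ is the category of bounded complexes up to chain homotopy. If $\sA$ is weakly idempotent complete, for example idempotent complete or stable, then there is a natural equivalence \cite[\S8]{HS}
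\begin{equation}\label{weight}
\KK^\oplus(\sA)\simeq\KK(\Stab(\sA)).
\end{equation}
We do not idempotent complete Verdier quotients. With this convention, the quotient by a thick subcategory gives a cofiber sequence on $\KK$, as it does on $K$ and $KH$.

Let $\sP(R)$ be the category of finitely generated projective $R$-modules. By \cite[\S\S4.3, 5.4]{Mer}, we have $\sP(R)^{hH}\simeq\Lat_H(R)$ and $\KK_G(R)^H\simeq\KK^\oplus(\Lat_H(R))$. We need this identification for all $H$ at once. An additive $\infty$-category $\sA$ with $G$-action determines a Mackey functor $G/H\mapsto\sA^{hH}$, with transfers given by induction \cite{BGS}. Lenz \cite[Theorem A]{Len3} shows that $\KK_G(R)$, regarded as a spectral Mackey functor, is obtained by applying $\KK^\oplus$ to this construction for $\sA=\sP(R)$.

\subsection{Lattices modulo projectives}

From now on we write $\Lambda=R_H[H]$, and we drop $H$ and $R$ from the notation $\Lat$, $\uLat$, $\sD$, $\St$ when they are fixed. The category $\sD$ consists of the complexes of $\Lambda$-modules which are perfect over $R$.

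\begin{lemma}\label{frobenius}
Let $M$ be a lattice.
\begin{enumerate}
\item There are exact sequences of lattices $0\to M'\to P\to M\to0$ and $0\to M\to P\to M''\to0$ with $P$ projective over $\Lambda$.
\item $\Ext^i_\Lambda(M,\Lambda)=0$ for $i>0$.
\item Every $X\in\sD$ lies in a cofiber sequence $Q\to X\to N[b]$ with $Q\in\Perf(\Lambda)$ and $N$ a lattice.
\item The functor $\Lat\to\St$ is essentially surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H$ is finite, induction and coinduction from $R$ to $\Lambda$ agree. For (1), take $P=\Lambda\otimes_RM\cong\Hom_R(\Lambda,M)$; the counit and the unit split over $R$. For (2), adjunction gives $\Ext^i_\Lambda(M,\Lambda)\cong\Ext^i_R(M,R)$.

For (3), suppose that $X$ is equivalent over $R$ to a complex of finitely generated projectives in homological degrees $[a,b]$. If $a=b$, then $X$ is a shifted lattice. If $a<b$, choose $\Lambda^r[a]\to X$ surjective on $H_a$. Over $R$, its cone is a complex of finitely generated projectives in degrees $[a,b]$ with $H_a=0$. It is therefore equivalent to one in degrees $[a+1,b]$, and we conclude by induction. Finally, (1) shows that the essential image of $\Lat$ in $\St$ is closed under shifts, so (4) follows from (3).
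\end{proof}

\begin{proposition}\label{quotient}
The additive functor $\Lat\to\St$ induces an equivalence
\[
\Stab(\Lat)/\Perf(\Lambda)\simeq\Stab(\St).
\]
\end{proposition}

\begin{proof}
The functor $\Stab(\Lat)\to\Stab(\St)$ kills projectives, so it factors through the quotient. By Lemma \ref{frobenius}(4), lattices generate both sides. It suffices to compare the mapping spectra between two lattices $M$ and $N$.

In $\Stab(\Lat)$ this spectrum is $\Hom_\Lambda(M,N)$, and in $\sD$ it is $\RHom_\Lambda(M,N)$. Choose a resolution $P_\bullet\to N$ by finitely generated projective $\Lambda$-modules, and let $P^{(j)}$ be its subcomplex in degrees at most $j$. In both categories,
\[
\colim_j\map(Q,P^{(j)})\simeq\map(Q,N)\quad\text{for } Q\in\Perf(\Lambda).
\]
Hence in both quotients by $\Perf(\Lambda)$, the mapping spectrum from $M$ to $N$ is the cofiber of $\colim_j\map(M,P^{(j)})\to\map(M,N)$. By Lemma \ref{frobenius}(2), the source is the connective complex $\Hom_\Lambda(M,P_\bullet)$ in both cases. So the map
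\[
\map_{\Stab(\Lat)/\Perf(\Lambda)}(M,N)\to\map_{\St}(M,N)
\]
has connective source, and its cofiber is $\tau_{<0}\RHom_\Lambda(M,N)$. It is therefore a connective cover. It factors through $\map_{\Stab(\St)}(M,N)$, which is also the connective cover of $\map_\St(M,N)$. This proves the proposition.
\end{proof}

\subsection{The pullback square and derived Morita invariance}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
The subcategory $\Perf(R_H[H])\subseteq\sD_H(R)$ is the thick subcategory generated by the objects induced from the trivial group. These subcategories are preserved by restriction, conjugation and induction. Hence the quotients $\St_H(R)$ form a Mackey functor. We obtain a commutative square of Mackey functors in stable $\infty$-categories
\[\xymatrix{
\Stab(\Lat_H(R))\ar[r]\ar[d] & \sD_H(R)\ar[d]\\
\Stab(\St_H(R))\ar[r] & \St_H(R),
}\]
whose horizontal maps are adjoint to the inclusion and to the identity. Apply $\KK$. By \eqref{weight} and the theorem of Lenz, the result is a square of $G$-spectra with $\KK_G(R)$ in the upper left corner and with the stated fixed points. By Proposition \ref{quotient}, both vertical functors are Verdier quotients by $\Perf(R_H[H])$. So the map of vertical fibers is the identity of $\KK(R_H[H])$, and the square is a pullback.

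The other three corners, and the two maps between them, are constructed from the $\infty$-category $\Perf(R)$ with its $G$-action. This gives (2).
\end{proof}

\begin{example}
An equivariant Morita equivalence in the sense of \cite{Mer} gives an equivalence as in (2). So does any tilting equivalence between rings with trivial action. For instance, the path algebras over a field of the quivers $\bullet\to\bullet\to\bullet$ and $\bullet\to\bullet\leftarrow\bullet$ are not Morita equivalent, but they have equivalent spectra $\KK_G$ for every $G$.
\end{example}

\section{The fiber of $K\to KH$}\label{sec3}

In this section $\sC$ is a small $\bZ$-linear stable $\infty$-category. We call $\sC$ \emph{torsion} if $\sC\otimes\bQ=0$. For a commutative monoid $\Pi$ we put $\sC[\Pi]=\sC\otimes\Perf(\bZ[\Pi])$; this includes $\sC[t]$ and $\sC[t^{\pm1}]$.

For a functor $E$ from such categories to spectra, $NE(\sC)$ is the fiber of the map $E(\sC[t])\to E(\sC)$ given by $t=0$. We write $E^h(\sC)$ for the realization of $E(\sC\otimes\Perf(\Delta^\bullet))$, where $\Delta^m$ is the algebraic $m$-simplex over $\bZ$. Then $NE^h=0$, and $E\simeq E^h$ if $NE=0$. By definition $KH=K^h$ \cite{Wei2,Tab}. Let $\Knil$ be the fiber of $K\to KH$.

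\subsection{Operations on $NK$}

The fundamental theorem holds in this generality \cite{Tab,Sau}. It gives a natural decomposition
\begin{equation}\label{BHS}
K_n(\sC[t^{\pm1}])\cong K_n(\sC)\oplus K_{n-1}(\sC)\cdot\{t\}\oplus NK_n(\sC)\oplus NK_n(\sC),
\end{equation}
in which the last two summands come from $\sC[t]$ and $\sC[t^{-1}]$. Put $v=t^{-1}$, and let $\Nil\subset\Perf(\bZ[v])$ consist of the complexes which vanish when $v$ is inverted. By \eqref{BHS}, the boundary map for $\sC[v]\to\sC[t^{\pm1}]$ restricts to an isomorphism
\begin{equation}\label{boundary}
\partial\colon K_{n-1}(\sC)\cdot\{t\}\oplus NK_n(\sC)\xrightarrow{\ \cong\ }K_{n-1}(\sC\otimes\Nil),
\end{equation}
where $NK_n(\sC)$ is the summand from $\sC[t]$.

Let $\Ve_m$ and $[a]$ be the operators on $K_*(\sC[t])$ induced by $t\mapsto t^m$ and $t\mapsto at$. Let $\Fr_m$ be the transfer along $t\mapsto t^m$. The next two lemmas adapt the arguments of \cite{Far,Sti,Wei1}; compare \cite{Tab}.

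\begin{lemma}\label{theta}
Let $x\in NK_n(\sC)$. For some $T=\bZ[u]/(u^r)$ there is a homomorphism $\theta\colon T[t]^\times\to K_n(\sC[t])$ with $\theta(1-ut)=x$. It commutes with the substitutions $t\mapsto t^m$ and $t\mapsto at$, and it carries the norm along $t\mapsto t^m$ to $\Fr_m$.
\end{lemma}

\begin{proof}
Write $D^b(T)$ for the bounded derived category of finitely generated $T$-modules. The ring $\bZ[v]$ is regular, so by the Artin--Rees lemma $\Nil$ is the bounded derived category of finitely generated $v$-power torsion modules. Thus $\Nil=\colim_rD^b(\bZ[u]/(u^r))$, with $v$ acting as $u$. It follows that $\partial x$ lifts to a class $\xi\in K_{n-1}(\sC\otimes D^b(T))$ for some $r$.

The category $\sC\otimes D^b(T)$ is $T$-linear. Let $\pi$ be its forgetful functor to $\sC$, and put $\theta(w)=\pi_*(\xi\cdot\{w\})$. This commutes with substitutions. The claim about $\Fr_m$ is the projection formula, since $SK_1(T[t])=SK_1(\bZ[t])=0$.

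The boundary of the unit $v-u=t^{-1}(1-ut)$ is the class of $T[v]/(v-u)$. Hence the element
\[
\pi_*(\xi\cdot\{v-u\})=-\pi_*(\xi)\cdot\{t\}+\theta(1-ut)
\]
has boundary $\pm\partial x$. We change the sign of $\xi$ if necessary. Since $\theta(1-ut)\in NK_n(\sC)$, the isomorphism \eqref{boundary} gives $\theta(1-ut)=x$.
\end{proof}

\begin{lemma}\label{operations}
The operators $\Fr_m$ preserve $NK_n(\sC)$, and on this group the following hold.
\begin{enumerate}
\item $\Fr_m\Ve_m=m$, and $\Fr_m\Ve_l=\Ve_l\Fr_m$ if $m$ and $l$ are coprime.
\item Each element is killed by $\Fr_m$ for all large $m$.
\item If $\sC$ is torsion, then $NK_n(\sC)$ is a torsion group.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\theta(1-ut)$. The norm of $1-ut^m$ along $t\mapsto t^m$ is $(1-ut)^m$. For $l$ prime to $m$, the norm of $1-ut^l$ is $1-u^mt^l$. In particular $\Fr_mx=\theta(1-u^mt)$, which lies in $NK_n(\sC)$ and vanishes for $m\geq r$. This proves (1) and (2).

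Suppose that $\sC$ is torsion. The colimit of $\bZ[t]$ along the maps $t\mapsto at$, for $a=1,2,3,\dots$, is $\bZ+t\bQ[t]$. Tensoring $\sC$ with this ring does not change it. So each element of $NK_n(\sC)$ is killed by some $[a]$ with $a\geq1$. Choose $a$ so that $[a]$ kills $\Fr_1x,\dots,\Fr_{r-1}x$. Choose $j\geq1$ with $(1-z)^j=1$ in the finite ring $(\bZ/a)[z]/(z^r)$. In $\bZ[z]/(z^r)$ we can then write $(1-z)^j=\prod_{m=1}^{r-1}(1-c_mz^m)$ with every $c_m$ divisible by $a$. Setting $z=ut$ and applying $\theta$ gives $jx=\sum_m\Ve_m[c_m]\Fr_mx=0$.
\end{proof}

We write the elements of the additive group $\bQ$ as powers $t^r$. Let $NK^\infty(\sC)$ be the fiber of the map $K(\sC[\bQ_{\geq0}])\to K(\sC)$ which sends $t^r$ to $0$ for $r>0$. An element $q\in U=\bQ_{>0}^\times$ acts by $t^r\mapsto t^{qr}$. Since $\bZ[\bQ_{\geq0}]=\bigcup_m\bZ[t^{1/m}]$, the $U$-module $\pi_nNK^\infty(\sC)$ is obtained from $NK_n(\sC)$ by inverting all the $\Ve_m$.

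\begin{lemma}\label{homdim}
If $\sC$ is torsion, then $H_i(U;\pi_nNK^\infty(\sC))=0$ for $i\geq2$ and all $n$.
\end{lemma}

\begin{proof}
The ring $\bZ[U]$ is a localization of the polynomial ring $B=\bZ[\Ve_l: l\text{ prime}]$. So the group in question is $\Tor_i^B(\bZ,NK_n(\sC))$. By Lemma \ref{operations}(3), it suffices to treat the $p$-primary part $N$ of $NK_n(\sC)$. Let $N_0\subseteq N$ be the common kernel of the $\Fr_l$ for primes $l\neq p$. It is stable under $\Ve_p$. We claim that
\[
\bigoplus_{p\nmid m}N_0\to N,\qquad (x_m)\mapsto\sum_m\Ve_mx_m,
\]
is bijective. In the rest of this paragraph all indices are prime to $p$. For $y\in N_0$, Lemma \ref{operations}(1) gives $\Fr_m\Ve_my=my$, and $\Fr_m\Ve_jy=0$ unless $m$ divides $j$. Injectivity follows by applying $\Fr_m$ for the largest $m$ with $x_m\neq0$. For surjectivity, let $0\neq x\in N$, and let $m$ be the largest index with $\Fr_mx\neq0$. Then $y=\frac1m\Fr_mx$ lies in $N_0$, and $x-\Ve_my$ is killed by $\Fr_j$ for all $j\geq m$. The claim follows by induction on $m$.

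Thus $N\cong B\otimes_{\bZ[\Ve_p]}N_0$, and $\Tor_i^B(\bZ,N)\cong\Tor_i^{\bZ[\Ve_p]}(\bZ,N_0)$. This vanishes for $i\geq2$.
\end{proof}

\subsection{Nil groups in two variables}

We use the Farrell--Jones conjecture for abelian groups $\Pi$ with coefficients in $\sC$, proved in this generality by Bunke, Kasprowski and Winges \cite{BKW}. It concerns the $\Pi$-homology theory whose value on $\Pi/J$ is $K(\sC[J])$. It says that the classifying space for the family of virtually cyclic subgroups has the same homology as a point. By the transitivity principle, the same holds for any larger family.

Let $\Wh(\Pi)$ be the cofiber of the assembly map $B\Pi_+\wedge K(\sC)\to K(\sC[\Pi])$. By \eqref{BHS}, $\Wh(\bZ)\simeq NK(\sC)\vee NK(\sC)$. Part (1) of the next proposition is due to Davis \cite{Dav} for rings. In part (2), the variable used to form $N$ is called $s$.

\begin{proposition}\label{two variables}
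\begin{enumerate}
\item If $NK(\sC)=0$, then $K(\sC)\simeq KH(\sC)$.
\item For every prime $p$, the substitutions $s\mapsto st^r$ induce an isomorphism
\[
\bigoplus_{r\in\bQ_{>0}}\pi_*(NK(\sC)/p)\xrightarrow{\ \cong\ }\pi_*\big(N(NK^\infty)(\sC)/p\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi=\langle s\rangle\times\Pi_0$, where $\Pi_0$ is $\bZ$ or $\bQ$. Let $J$ run over the maximal subgroups of rank one. Each is a direct factor of $\Pi$, and each subgroup of rank one lies in exactly one $J$. An inspection of fixed points shows that the homotopy pushout of
\[
E\Pi\longleftarrow\coprod_JE\Pi\longrightarrow\coprod_JE(\Pi/J)
\]
is a classifying space for the subgroups of rank at most one (compare \cite{LW}). Hence
\[
\Wh(\Pi)\simeq\bigvee_JB(\Pi/J)_+\wedge\Wh(J).
\]
The quotient by the summand $J=\Pi_0$ is the cofiber of the assembly map $S^1_+\wedge K(\sC[\Pi_0])\to K(\sC[\Pi_0][s^{\pm1}])$. All other $J$ are infinite cyclic. We obtain
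\begin{equation}\label{lines}
NK(\sC[\Pi_0])\vee NK(\sC[\Pi_0])\simeq\bigvee_{J\neq\Pi_0}B(\Pi/J)_+\wedge\big(NK(\sC)\vee NK(\sC)\big).
\end{equation}

For (1), take $\Pi_0=\bZ$. Then $NK(\sC[t^{\pm1}])=0$, so its summand $NK(\sC[t])$ vanishes. By induction $K(\sC)\simeq K(\sC[t_1,\dots,t_m])$ for all $m$, which gives (1).

For (2), take $\Pi_0=\bQ$. The subgroups $J\neq\Pi_0$ are the groups $\langle st^r\rangle$ for $r\in\bQ$. Each quotient $\Pi/J$ is isomorphic to $\bQ$, and $B\bQ$ is acyclic modulo $p$. The substitution $s\mapsto st^r$ respects the two summands given by positive and negative powers of $s$. So \eqref{lines} shows that these substitutions induce an isomorphism
\begin{equation}\label{slopes}
\bigoplus_{r\in\bQ}\pi_*(NK(\sC)/p)\cong\pi_*(NK(\sC[\bQ])/p).
\end{equation}

Now apply \eqref{BHS} in the variable $t$, and take the colimit along the maps $t\mapsto t^m$. These maps multiply $\{t\}$ by $m$, so the second summand disappears modulo $p$. The target of \eqref{slopes} therefore has three summands. One is $\pi_*(NK(\sC)/p)$. The other two are copies of $\pi_*(N(NK^\infty)(\sC)/p)$, for positive and for negative powers of $t$. The terms with $r=0$, $r>0$ and $r<0$ map into these three summands respectively. Since \eqref{slopes} is an isomorphism, so is each of the three maps.
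\end{proof}

\subsection{A formula for the fiber}

The homomorphism $\bZ[\bQ_{\geq0}]\to\bZ$ which sends every $t^r$ to $1$ is $U$-invariant. It induces a natural map $\varepsilon\colon NK^\infty(\sC)_{hU}\to K(\sC)$.

\begin{theorem}\label{fiber}
The map $\varepsilon$ lifts naturally to a map $NK^\infty(\sC)_{hU}\to\Knil(\sC)$. This map is an equivalence modulo every prime, and it is an equivalence if $\sC$ is torsion.
\end{theorem}

\begin{proof}
Let $E$ be the cofiber of $\varepsilon$, regarded as a functor of $\sC$. The group $U$ permutes the summands in Proposition \ref{two variables}(2) simply transitively. Setting $t^r=1$ maps each summand identically to $\pi_*(NK(\sC)/p)$. So $N\varepsilon$ is an equivalence modulo $p$. Thus $NE/p=0$, and $E\to E^h$ is an equivalence modulo $p$.

On the other hand $(NK)^h=0$, and $NK^\infty$ is a colimit of copies of $NK$. So $KH\to E^h$ is an equivalence. The factorization $K\to E\to E^h\simeq KH$ gives a map from the fiber of $K\to E$ to $\Knil$. Its cofiber is the fiber of $E\to E^h$, which vanishes modulo every prime.

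If $\sC$ is torsion, then so is each $\sC[t_1,\dots,t_m]$. By Lemma \ref{operations}(3), both $NK^\infty(\sC)_{hU}$ and $\Knil(\sC)$ vanish rationally. The map is then an equivalence.
\end{proof}

\subsection{Categories with a bounded $t$-structure}

The first statement of the next lemma is the one-variable case of the result of \cite{BL} quoted in the introduction. We recall the argument.

\begin{lemma}\label{heart}
If $\sC$ has a bounded $t$-structure, then $NK_n(\sC)=0$ for $n\geq0$. If the heart is Noetherian, then $NK(\sC)=0$.
\end{lemma}

\begin{proof}
Up to idempotent completion, $\sC\otimes\Nil$ is the category of objects of $\sC$ with a nilpotent endomorphism. It inherits a bounded $t$-structure. Its heart consists of the objects of the heart of $\sC$ with a nilpotent endomorphism. By the theorem of the heart \cite{Bar} and Quillen's d\'evissage, the functor $X\mapsto(X,0)$ induces an isomorphism on $K_n$ for $n\geq0$. By \cite{AGH}, a category with a bounded $t$-structure has $K_{-1}=0$, and all its negative $K$-groups vanish if the heart is Noetherian. Both claims now follow from \eqref{boundary}.
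\end{proof}

\begin{theorem}\label{bound}
If $\sC$ is torsion and has a bounded $t$-structure, then $\pi_n\Knil(\sC)=0$ for $n\geq1$.
\end{theorem}

\begin{proof}
By Theorem \ref{fiber}, $\Knil(\sC)$ is the colimit of the spectra $(\tau_{\geq-j}NK^\infty(\sC))_{hU}$. Their homotopy orbit spectral sequences have terms $H_i(U;\pi_mNK^\infty(\sC))$. These vanish for $m\geq0$ by Lemma \ref{heart}, and for $i\geq2$ by Lemma \ref{homdim}. So they vanish for $i+m\geq1$.
\end{proof}

Theorems \ref{fiber} and \ref{bound} together prove Theorem \ref{fiber intro}.

\section{Homotopy $K$-theory of lattices}\label{sec4}

For an ordinary additive category $\sA$, we write $K(\sA)$, $NK(\sA)$ and $KH(\sA)$ for the values on $\Stab(\sA)$. Each is the filtered colimit of its values on the rings $\End(M)$, for $M\in\sA$. By \eqref{weight}, $\KK_G(R)^H$ is the connective cover of $K(\Lat)$.

\subsection{Excision for additive categories}

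We use three properties of $KH$. It is unchanged by nilpotent ideals, and it agrees with $\KK$ on regular rings \cite{Wei2}. Also $KH(B)\simeq KH(\pi_0B)$ for a connective differential graded ring $B$ \cite[\S3]{LT}. For a full additive subcategory $\sB\subseteq\sA$, let $\sA/[\sB]$ be the quotient by the maps that factor through $\sB$.

\begin{lemma}\label{excision}
There is an equivalence $KH(\Stab(\sA)/\Stab(\sB))\simeq KH(\sA/[\sB])$. Hence $KH(\sB)\to KH(\sA)\to KH(\sA/[\sB])$ is a cofiber sequence.
\end{lemma}

\begin{proof}
The objects $M\in\sA$ generate the Verdier quotient. The endomorphism ring of $M$ there is the cofiber of the composition map
\[
\sA(-,M)\otimes^{\mathbb L}_{\sB}\sA(M,-)\to\sA(M,M).
\]
It is connective, and its $\pi_0$ is the endomorphism ring of $M$ in $\sA/[\sB]$. Apply $KH$ and pass to the colimit over $M$.
\end{proof}

In a Krull--Schmidt category, let $\rad(L,M)$ be the group of maps from an indecomposable object $L$ to $M$ which are not split injective. Put
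\[
\tau_L(M)=\Hom(L,M)/\rad(L,M).
\]
This is a right $D_L$-vector space whose dimension is the multiplicity of $L$ in $M$. The map $\End(M)\to\prod_L\End_{D_L}(\tau_LM)$ is surjective, and its kernel is the Jacobson radical.

\begin{lemma}\label{finite length}
Let $A$ be a commutative Noetherian ring. Let $\sB\subseteq\sA$ be full additive categories of finitely generated modules over a module-finite $A$-algebra. Suppose that all endomorphism rings in $\sA/[\sB]$ have finite length over $A$. Then the functors $M\mapsto\tau_L(\widehat M_\fm)$ induce an equivalence
\[
KH(\sA/[\sB])\simeq\bigvee_\fm\bigvee_L\KK(D_L).
\]
Here $\fm$ runs over the maximal ideals of $A$. The index $L$ runs over the indecomposable summands of completions $\widehat M_\fm$, for $M\in\sA$, which are not summands of $\widehat N_\fm$ for any $N\in\sB$.
\end{lemma}

\begin{proof}
Let $B$ be the endomorphism ring of $M$ in $\sA/[\sB]$. It has finite length, so it is the product of its completions $\widehat B_\fm$. By flatness, $\widehat B_\fm$ is the quotient of $\End(\widehat M_\fm)$ by the maps that factor through some $\widehat N_\fm$ with $N\in\sB$. The Krull--Schmidt theorem holds over the completed algebra. The image of this ideal in $\prod_L\End_{D_L}(\tau_L\widehat M_\fm)$ is the product of the factors for which $L$ is a summand of some $\widehat N_\fm$. So $B/\rad B$ is the product of the remaining factors, over all $\fm$. Since $\rad B$ is nilpotent, $KH(B)$ is the wedge of the corresponding spectra $\KK(D_L)$. Now pass to the colimit over $M$.
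\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{comparison}
For every $G$-ring $R$, the fiber of the natural map
\[
K(\Lat)\to K(\sD)\times_{KH(\St)}KH(\uLat)
\]
has no homotopy groups in positive degrees. If $R$ is regular, then the target is $KH(\Lat)$, and $NK_n(\Lat)=0$ for $n\geq0$.
\end{theorem}

\begin{proof}
Let $\Ac\subseteq\Stab(\Lat)$ consist of the exact complexes. Such a complex is contractible over $R$, so its cycles are lattices. Thus $\Stab(\Lat)/\Ac$ is the bounded derived category of the exact category $\Lat$. By Lemma \ref{frobenius}(1), the $\Ext$ groups of this exact category are computed by projective $\Lambda$-resolutions. Hence the functor $\Stab(\Lat)/\Ac\to\sD$ is fully faithful. By Lemma \ref{frobenius}(3), it is an equivalence.

Summing the $H$-conjugates of an $R$-linear contraction shows that $|H|$ acts as zero on each object of $\Ac$. So $\Ac$ is torsion. Neeman \cite[\S2]{Nee} shows that the bounded acyclic complexes in any idempotent complete exact category have a bounded $t$-structure. Theorem \ref{bound} therefore gives $\pi_n\Knil(\Ac)=0$ for $n\geq1$. Consider the diagram
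\[\xymatrix{
K(\Lat)\ar[r]\ar[d] & KH(\Lat)\ar[r]\ar[d] & KH(\Stab(\Lat)/\Perf(\Lambda))\ar[d]\\
K(\sD)\ar[r] & KH(\sD)\ar[r] & KH(\St).
}\]
The left square has total fiber $\Knil(\Ac)$. The right square is a pullback, since both of its horizontal fibers are $KH(\Lambda)$. The upper right corner is $KH(\uLat)$ by Lemma \ref{excision}. This proves the first claim.

If $R$ is regular, then $\Lambda$ is left Noetherian, and $\sD$ consists of all complexes of $\Lambda$-modules with bounded finitely generated homology. By Lemma \ref{heart}, $NK(\sD)=0$. So $K(\sD)\simeq KH(\sD)$ by Proposition \ref{two variables}(1), which identifies the target. Finally $NK(\Lat)\simeq NK(\Ac)$, and Lemma \ref{heart} applies to $\Ac$.
\end{proof}

Theorem \ref{main}(3) follows on taking homotopy groups.

\subsection{Isolated ramification}

Let $R$ be commutative. The \emph{inertia group} $I_\fq$ of a prime $\fq$ consists of the $h\in H$ with ${}^hr-r\in\fq$ for all $r\in R$. We call $\fq$ \emph{ramified} if $I_\fq\neq1$, and \emph{wild} if $|I_\fq|\in\fq$.

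\begin{cor}\label{isolated}
Let $R$ be a commutative regular $G$-ring which is module-finite over $A=R^H$.
\begin{enumerate}
\item Suppose that every wild prime is maximal. For $n\geq2$ there is an exact sequence
\begin{multline*}
\bigoplus_{\fm,L}K_{n+1}(D_L)\to KH_n(R_H[H])\to K_n^H(R)\\
\to\bigoplus_{\fm,L}K_n(D_L)\to KH_{n-1}(R_H[H]).
\end{multline*}
Here $\fm$ runs over the maximal ideals of $A$, and $L$ over the nonprojective indecomposable summands of $\fm$-adic completions of lattices.
\item Suppose that every ramified prime is maximal. Then the same holds with $A$ in place of $R_H[H]$, where now $L$ runs over the indecomposable summands other than $\widehat R_\fm$.
\end{enumerate}
\end{cor}

\begin{proof}
The ring $A$ is Noetherian by the Eakin--Nagata theorem. We apply Theorem \ref{comparison} and Lemmas \ref{excision} and \ref{finite length}. In (1) we take $\sB=\sP(\Lambda)$. In (2) we take $\sB$ to consist of the sums of copies of the lattice $R$, whose endomorphism ring is $A$. It remains to check the finite length hypothesis.

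For $r\in R$, put $\tr(r)=\sum_h{}^hr$. Multiplication by $\tr(r)$ on a lattice $M$ factors through the $\Lambda$-linear map
\[
M\to\Lambda\otimes_RM,\qquad m\mapsto\sum_hh\otimes rh^{-1}m.
\]
So the ideal $\tr(R)\subseteq A$ annihilates $\uLat$. Modulo $\fq$, the trace is $|I_\fq|$ times a sum of distinct ring homomorphisms $R\to R/\fq$. By the independence of characters, $\tr(R)\subseteq\fq$ only if $\fq$ is wild. In case (1), $A/\tr(R)$ is therefore Artinian.

In case (2), the localization of $R$ at any nonmaximal prime of $A$ is an $H$-Galois extension. By Galois descent, every lattice becomes a sum of copies of $R$ there. So the endomorphism rings in $\Lat/[\sB]$ are finitely generated $A$-modules supported at maximal ideals.
\end{proof}

\section{Equivariant $K$-theory of fields and Dedekind domains}\label{sec5}

In dimension at most one, the comparison with $KH$ holds in all degrees. We use the following criterion.

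\begin{lemma}\label{all degrees}
Let $R$ be regular. Suppose that $NK_n(\End(M))=0$ for every lattice $M$ and every $n<0$. Then $K(\Lat)\simeq KH(\Lat)$.
\end{lemma}

\begin{proof}
The hypothesis and Theorem \ref{comparison} give $NK(\Lat)=0$. Apply Proposition \ref{two variables}(1).
\end{proof}

Recall from \cite[Chapter XII]{Bas} that $NK_n$ is unchanged by nilpotent ideals for $n\leq0$. In particular it vanishes in these degrees for any ring which is semisimple modulo a nilpotent ideal.

\subsection{Artinian rings}

\begin{proof}[Proof of Theorem \ref{main}(4)]
The ring $R$ is regular, and every lattice $N$ has finite length. So $\Lat$ is a Krull--Schmidt category, and the radical of $\End(N)$ is nilpotent. By Lemma \ref{all degrees}, $K(\Lat)\simeq KH(\Lat)$. The functors $\tau_M$ identify $KH(\End(N))$ with the wedge of the spectra $\KK(D_M)$ over the indecomposable summands $M$ of $N$. Passing to the colimit over $N$ gives $K(\Lat)\simeq\bigvee_M\KK(D_M)$. This spectrum is connective, so it is $\KK_G(R)^H$.
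\end{proof}

\begin{example}
Let $G$ act trivially on $\bF_q$, and write $D_M=\bF_{q^{d_M}}$ for each indecomposable representation $M$. By Quillen's calculation for finite fields, for $i\geq1$ we have
\[
K^G_{2i}(\bF_q)=0,\qquad K^G_{2i-1}(\bF_q)\cong\bigoplus_M\bZ/(q^{id_M}-1).
\]
For instance, $\KK_{C_p}(\bF_p)^{C_p}$ is a wedge of $p$ copies of $\KK(\bF_p)$, one for each Jordan block. By contrast, $K_0(\bF_p[C_p])$ has rank one and $K_1(\bF_p[C_p])$ has $p$-torsion.
\end{example}

\subsection{Dedekind domains}

Let $R$ be a Dedekind domain with $G$-action and fraction field $E\neq R$. Put $A=R^H$ and $F=E^H$. Then $A$ is Dedekind with fraction field $F$, and $R$ is finite over $A$ because $E/F$ is Galois. Lattices are the finitely generated $\Lambda$-modules with no $A$-torsion, and $F\otimes_A\Lambda=E_H[H]$.

Assume that $H$ acts faithfully, or that $R$ is Japanese, meaning that its integral closure in each finite extension of $E$ is module-finite. In the first case $E_H[H]$ is a matrix algebra over $F$. In the second case $A$ is also Japanese. In either case, for a finitely generated $E_H[H]$-module $W$, every $A$-order in $\End(W)/\rad\End(W)$ lies in a maximal order. Maximal orders are hereditary, so their finitely generated torsion-free modules are projective \cite[\S\S10, 21]{Rei}.

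For each finitely generated indecomposable $E_H[H]$-module $V$, choose a maximal $A$-order $\sO_V\subset D_V$.

\begin{lemma}\label{lift}
There is a lattice $L_V$ spanning $V$ such that the image of $\End(L_V)$ in $D_V$ is $\sO_V$.
\end{lemma}

\begin{proof}
Choose a finitely generated $A$-submodule $Y\subset\End(V)$ which contains $1$ and has image $\sO_V$. Since $\sO_V$ is a ring, $YY\subseteq Y+Z$ for some finitely generated $A$-submodule $Z$ of the nilpotent ideal $\rad\End(V)$. The $A$-algebra $\Omega$ generated by $Y$ then lies in $\sum_{j\geq0}Y(ZY)^j$. This sum is finite, so $\Omega$ is finitely generated as an $A$-module. Put $L_V=\Omega M$, where $M$ is any lattice spanning $V$. The image of $\End(L_V)$ in $D_V$ is an order containing $\sO_V$, so it equals $\sO_V$.
\end{proof}

\begin{theorem}\label{dedekind}
With these hypotheses and choices, there is an equivalence
\[
\KK_G(R)^H\simeq\bigvee_V\KK(\sO_V)\ \vee\ \bigvee_\fm\bigvee_L\KK(D_L).
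\]
Here $\fm$ runs over the maximal ideals of $A$. The index $L$ runs over the indecomposable summands of $\fm$-adic completions of lattices which are not summands of the $\fm$-adic completion of any $L_V$.
\end{theorem}

\begin{proof}
We first check the hypothesis of Lemma \ref{all degrees}. Let $M$ be a lattice, and let $B$ be the image of $\End(M)$ in the semisimple quotient of $\End(F\otimes_AM)$. The kernel of $\End(M)\to B$ is nilpotent, so it suffices to treat $B$. Choose a maximal order $\sO\supseteq B$ and a nonzero $a\in A$ with $a\sO\subseteq B$. For $n<0$, the Mayer--Vietoris sequence of this common ideal \cite[Chapter XII]{Bas} gives an exact sequence
\[
NK_{n+1}(\sO/a\sO)\to NK_n(B)\to NK_n(\sO)\oplus NK_n(B/a\sO).
\]
The outer terms vanish, since $\sO$ is regular and the two quotients are Artinian. So $K(\Lat)\simeq KH(\Lat)$.

Let $\sB\subseteq\Lat$ consist of the finite direct sums of the $L_V$. Every lattice $M$ becomes isomorphic over $F$ to an object of $\sB$. So a nonzero multiple of the identity of $M$ factors through $\sB$, and Lemma \ref{finite length} applies. Together with Lemma \ref{excision}, it gives a cofiber sequence
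\begin{equation}\label{cofiber}
KH(\sB)\to KH(\Lat)\to\bigvee_\fm\bigvee_L\KK(D_L).
\end{equation}

To split it, let $\rho_V(M)$ be the image of $\Hom(L_V,M)$ in $\tau_V(F\otimes_AM)$. This is a finitely generated torsion-free right $\sO_V$-module, so it is projective. For a given $M$, it is zero for almost all $V$. We obtain an additive functor $\rho$ from $\Lat$ to the direct sum of the categories of finitely generated projective $\sO_V$-modules. It satisfies $\rho_V(L_V)=\sO_V$, and $\rho_V(L_W)=0$ for $W\not\cong V$.

For distinct $V_1,\dots,V_j$, the map $\End(\bigoplus_iL_{V_i})\to\prod_i\sO_{V_i}$ induced by $\rho$ is surjective. Its kernel lies in $\rad\End(\bigoplus_iV_i)$, so it is nilpotent. Therefore the composite
\[
KH(\sB)\to KH(\Lat)\xrightarrow{\ \rho\ }\bigvee_V\KK(\sO_V)
\]
is an equivalence, and \eqref{cofiber} splits as claimed. The resulting spectrum is connective, so it is $\KK_G(R)^H$.
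\end{proof}

This proves Theorem \ref{main}(5). If $E_H[H]$ is separable over $F$, the index set is simpler, because every lattice $L$ over $\widehat\Lambda_\fm$ is then a summand of a completion. Indeed, we can add a lattice to $L$ so that the sum spans a free module over $F\otimes_A\widehat\Lambda_\fm$. A full lattice in such a module is a completion \cite[\S5]{Rei}.

\begin{example}
Let $G$ act trivially on $\bZ$, and let $\sO\supseteq\bZ[G]$ be a maximal order in $\bQ[G]$. We may take the $L_V$ to be $\sO$-lattices, and then $\prod_V\sO_V$ is Morita equivalent to $\sO$ \cite[\S21]{Rei}. Thus
\[
\KK_G(\bZ)^G\simeq\KK(\sO)\ \vee\ \bigvee_{p\,\mid\,|G|}\ \bigvee_L\KK(D_L),
\]
where $L$ runs over the indecomposable $\bZ_p[G]$-lattices which are not $\widehat\sO_p$-modules. Each $D_L$ is a finite field, so $K_{2i}^G(\bZ)\cong K_{2i}(\sO)$ for $i\geq1$. For $G=C_p$, the indecomposable $p$-adic lattices are $\bZ_p$, $\bZ_p[\zeta_p]$ and $\bZ_p[C_p]$. This gives the formula in the introduction.
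\end{example}

\subsection{Ramified Galois extensions}

\begin{proof}[Proof of Theorem \ref{main}(6)]
Since the action is faithful, $E_G[G]\cong\End_F(E)$. Its only indecomposable module is $V=E$, and we take $L_V=R$ and $\sO_V=R^G$. The lattice $\widehat R_\fm$ is indecomposable, since its endomorphism ring is $\widehat A_\fm$. If $\fm$ is unramified, it is the only indecomposable lattice, by Galois descent. Now apply Theorem \ref{dedekind}.
\end{proof}

\begin{example}
Let $E/F$ be a Galois extension of number fields with group $G$ and rings of integers $R\supseteq A$. Whatever the ramification, for $i\geq1$ we have
\[
K_{2i}^G(R)\cong K_{2i}(A),\qquad K_{2i-1}^G(R)\cong K_{2i-1}(A)\oplus\bigoplus_{\fm,L}\bZ/(|D_L|^i-1).
\]
\end{example}

\section{A counterexample in dimension two}\label{sec6}

The equivalence $K(\Lat)\simeq KH(\Lat)$ holds for the rings of \S\ref{sec5}. It also holds for every regular $R$ with $|H|^{-1}\in R$, since $R_H[H]$ is then regular. We show that it fails in general, already on $\pi_0$.

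Let $k$ be algebraically closed of characteristic $p$, and let $R=k[x,y]$. Choose a smooth plane quartic $X$ whose equation $f$ is monic in $z$. Let $S=R[z]/(f)$ be the cone over $X$, and let $\widehat S$ be its completion at the vertex. Both are normal domains. Let $\CM$ be the category of finitely generated $S$-modules which are projective over $R$. For an additive category $\sA$, let $C(\sA)$ be the cokernel of $K_0(\sA)\to KH_0(\sA)$.

The first lemma is an instance of a result of Danilov \cite{Dan}.

\begin{lemma}\label{class group}
The map $\Cl(S)\to\Cl(\widehat S)$ is not surjective.
\end{lemma}

\begin{proof}
Let $Y_0$ and $Y$ be the blowups of the vertex in $\operatorname{Spec}S$ and $\operatorname{Spec}\widehat S$. They are regular, with exceptional curve $X$. The two class groups are the quotients of $\Pic(Y_0)$ and $\Pic(Y)$ by the class of $X$. Since $Y_0$ is a line bundle over $X$, restriction gives $\Pic(Y_0)\cong\Pic(X)$. So the cokernel of $\Cl(S)\to\Cl(\widehat S)$ is the kernel of $\Pic(Y)\to\Pic(X)$.

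Let $X_j$ be the subscheme of $Y$ defined by the $j$th power of the ideal of $X$. By Grothendieck's existence theorem, $\Pic(Y)$ surjects onto $\lim_j\Pic(X_j)$. The transition maps are surjective because $X$ is a curve. The kernel of $\Pic(X_2)\to\Pic(X)$ is $H^1(X,\mathcal O_X(1))$. This is nonzero, since $\mathcal O_X(1)$ is the canonical bundle.
\end{proof}

\begin{lemma}\label{cone}
$C(\CM)\neq0$.
\end{lemma}

\begin{proof}
The modules in $\CM$ are locally free away from the vertex. So Lemma \ref{finite length} applies to $\sP(S)\subseteq\CM$. It identifies $KH_0(\CM/[\sP(S)])$ with the free abelian group on the nonfree indecomposable summands of completions $\widehat N$, for $N\in\CM$. Taking determinants gives a homomorphism
\[
\delta\colon KH_0(\CM/[\sP(S)])\to\Cl(\widehat S).
\]

We claim that $\delta$ is onto. It suffices to show that each nonfree reflexive $\widehat S$-module $L$ of rank one is such a summand; the argument is standard (compare \cite[Appendix A]{KMV}). We work in the singularity category of $\widehat S$, which is the stable category of maximal Cohen--Macaulay modules \cite{Buc}. Its morphism groups have finite length. For large $a$, and then large $b$, the module $W=L/(x^a,y^b)L$ is obtained from $L$ by twice taking the cone of a zero map. So $L[2]$ is a summand of $W$, and $L$ is a summand of a second syzygy of $W$. Since $W$ has finite length, this syzygy can be taken to be the completion of a second syzygy over $S$, which lies in $\CM$.

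The ring $S$ is positively graded, so $KH_{-1}(S)=K_{-1}(k)=0$ \cite{Wei2}. By Lemma \ref{excision}, $KH_0(\CM)$ surjects onto the source of $\delta$, and hence onto $\Cl(\widehat S)$. The class of $N\in\CM$ maps to $\det\widehat N$, which comes from $\Cl(S)$. Lemma \ref{class group} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(7)]
Let $g_1$ and $g_2$ generate $G=C_p\times C_p$. Define $\alpha\colon\CM\to\Lat_G(R)$ by $\alpha(N)=N\oplus N$, with
\[
g_1(n,n')=(n,n'+n),\qquad g_2(n,n')=(n,n'+zn).
\]
These operators commute, and their $p$th powers are the identity. Define
\[
\beta(M)=\Hom_{R[G]}(\alpha(S),M),
\]
with $S$ acting through its action on $\alpha(S)$. This is the kernel of a map of finitely generated projective $R$-modules. Since $R$ has global dimension two, $\beta$ is a functor $\Lat_G(R)\to\CM$.

An $R$-linear map $\alpha(S)\to\alpha(N)$ commutes with $g_1$ exactly when it has the form $(s,s')\mapsto(\phi s,\ \psi s+\phi s')$. It then commutes with $g_2$ exactly when $\phi$ is $S$-linear. Hence there is a natural isomorphism
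\[
\beta\alpha(N)\cong N\oplus\Hom_R(S,N),
\]
where $S$ acts on the second summand through the source. This second functor factors through $\sP(R)$, and $C(\sP(R))=0$ because $R$ is regular. So $\beta\alpha$ induces the identity on $C(\CM)$. By Lemma \ref{cone}, $C(\Lat_G(R))\neq0$.
\end{proof}

\begin{thebibliography}{BKW}

\bibitem[AGH]{AGH} B. Antieau, D. Gepner and J. Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).

\bibitem[Bar]{Bar} C. Barwick, \emph{On exact $\infty$-categories and the theorem of the heart}, Compos. Math. 151 (2015).

\bibitem[BGS]{BGS} C. Barwick, S. Glasman and J. Shah, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory, II}, Tunis. J. Math. 2 (2020).

\bibitem[Bas]{Bas} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem[Buc]{Buc} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Amer. Math. Soc., 2021.

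\bibitem[BKW]{BKW} U. Bunke, D. Kasprowski and C. Winges, \emph{On the Farrell--Jones conjecture for localising invariants}, arXiv:2111.02490.

\bibitem[BL]{BL} R. Burklund and I. Levy, \emph{On the $K$-theory of regular coconnective algebras}, Selecta Math. 29 (2023).

\bibitem[CV]{CV} D. Chan and C. Vogeli, \emph{The Galois-equivariant $K$-theory of finite fields}, arXiv:2406.19481.

\bibitem[CX]{CX} H. Chen and C. Xi, \emph{Algebraic $K$-theory of endomorphism rings}, arXiv:1208.1599.

\bibitem[Dan]{Dan} V. I. Danilov, \emph{The group of ideal classes of a completed ring}, Mat. Sb. 77 (1968).

\bibitem[Dav]{Dav} J. F. Davis, \emph{Some remarks on Nil groups in algebraic $K$-theory}, preprint, 2008.

\bibitem[Efi]{Efi} A. I. Efimov, \emph{Theorem of the heart for Weibel's homotopy $K$-theory}, arXiv:2603.08653.

\bibitem[ES]{ES} E. Elmanto and V. Sosnilo, \emph{On nilpotent extensions of $\infty$-categories and the cyclotomic trace}, Int. Math. Res. Not. (2022).

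\bibitem[Far]{Far} F. T. Farrell, \emph{The nonfiniteness of Nil}, Proc. Amer. Math. Soc. 65 (1977).

\bibitem[FHM]{FHM} Z. Fiedorowicz, H. Hauschild and J. P. May, \emph{Equivariant algebraic $K$-theory}, in Lecture Notes in Math. 967, Springer, 1982.

\bibitem[HS]{HS} F. Hebestreit and W. Steimle, \emph{Stable moduli spaces of hermitian forms}, arXiv:2103.13911.

\bibitem[Iya]{Iya} O. Iyama, \emph{Finiteness of representation dimension}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[Jac]{Jac} H. Jacobinski, \emph{Genera and decompositions of lattices over orders}, Acta Math. 121 (1968).

\bibitem[KMV]{KMV} B. Keller, D. Murfet and M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011).

\bibitem[LT]{LT} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).

\bibitem[Len1]{Len1} T. Lenz, \emph{$G$-global homotopy theory and algebraic $K$-theory}, arXiv:2012.12676.

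\bibitem[Len2]{Len2} T. Lenz, \emph{Genuine vs.\ na\"ive symmetric monoidal $G$-categories}, arXiv:2203.02277.

\bibitem[Len3]{Len3} T. Lenz, \emph{Mackey functors and classical equivariant $K$-theory}, arXiv:2508.11525.

\bibitem[LW]{LW} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012).

\bibitem[Mer]{Mer} M. Merling, \emph{Equivariant algebraic $K$-theory of $G$-rings}, Math. Z. 285 (2017), arXiv:1505.07562.

\bibitem[Nee]{Nee} A. Neeman, \emph{A counterexample to vanishing conjectures for negative $K$-theory}, Invent. Math. 225 (2021).

\bibitem[Pan]{Pan} S. Pan, \emph{Derived equivalences for Cohen--Macaulay Auslander algebras}, J. Pure Appl. Algebra 216 (2012).

\bibitem[RSW]{RSW} M. Ramzi, V. Sosnilo and C. Winges, \emph{Every spectrum is the $K$-theory of a stable category}, preprint, 2024.

\bibitem[Rei]{Rei} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

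\bibitem[Sau]{Sau} V. Saunier, \emph{The fundamental theorem of localizing invariants}, Ann. $K$-Theory 8 (2023).

\bibitem[Sch]{Sch} S. Schwede, \emph{Global algebraic $K$-theory}, J. Topol. 15 (2022).

\bibitem[Sti]{Sti} J. Stienstra, \emph{Operations in the higher $K$-theory of endomorphisms}, in Current trends in algebraic topology, CMS Conf. Proc. 2, 1982.

\bibitem[Tab]{Tab} G. Tabuada, \emph{$\mathbb A^1$-homotopy invariance of algebraic $K$-theory with coefficients and Kleinian singularities}, arXiv:1502.05364.

\bibitem[Wei1]{Wei1} C. Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, in Lecture Notes in Math. 854, Springer, 1981.

\bibitem[Wei2]{Wei2} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989).

\end{thebibliography}

\end{document}
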